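\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\alg}[1]{\textup{\texttt{#1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lmax}{\Lambda_{\max}}
\newcommand{\Lmin}{\Lambda_{\min}}
\newcommand{\uD}{\underline{D}}
\newcommand{\oDe}{\overline{\Delta}}
\newcommand{\head}[1]{\smallskip\noindent\emph{\textbf{#1}}}

\title{A Short Analysis of Hierarchical Time-Dependent Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kontogiannis, Wagner and Zaroliagis that their time-dependent oracle \alg{HORN} combines \emph{subquadratic} preprocessing with query time \emph{sublinear} in the targeted Dijkstra-Rank. The proof also shows that:
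(i) the stretch guarantee holds for \emph{every} choice of landmarks, under fewer assumptions;
(ii) the same bounds can be attained with \emph{neither hierarchy nor recursion}.
\end{abstract}

\section{Introduction}

The time needed to cross a road segment depends on when one enters it. A route planner must therefore answer queries $(o,d,t_o)$ which specify a departure-time as well as an origin and a destination. An \emph{oracle} precomputes information that lets it answer faster than a search of the network. It is judged by its preprocessing time and space, its query time, and its \emph{stretch}, the factor by which an answer may exceed the minimum travel-time.

\head{Problem Setting and Related Work.}
We consider periodic, continuous, piecewise linear (pwl) travel-times with the FIFO property: leaving later never means arriving earlier. A query can then be answered exactly by the time-dependent version \alg{TDD} of Dijkstra's algorithm~\cite{Dre}. Kontogiannis and Zaroliagis~\cite{KZ} gave the first oracle with provable guarantees. It stores approximate travel-time functions (\emph{summaries}) from random \emph{landmarks}, and uses a recursive query algorithm, \alg{RQA}. The summaries come from a bisection method, \alg{BIS}, whose cost grows with the number $K^*$ of breakpoints at which the slope of an arc's travel-time increases.

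Kontogiannis, Wagner and Zaroliagis~\cite{KWZ} removed the dependence on $K^*$. They introduced a sampling method, \alg{TRAP}, combined it with \alg{BIS} into an oracle \alg{FLAT}, and built from this the hierarchical oracle \alg{HORN}, the subject of their main theorem. Its query algorithm \alg{HQA} guesses a level of the hierarchy and runs \alg{RQA} there. Their analysis shows, by upper and lower bounds on the ranks seen from the landmarks of each level, that the guess is right with high probability. An early stopping criterion deals with exceptional cases. The follow-up papers~\cite{Eng,CFLAT} concern implementations, and we know of no simpler proof.

\head{Our Contributions.}
We base the analysis on the early stopping criterion. If it holds at a landmark, the route via that landmark is good enough. If it fails, the destination has almost the same Dijkstra-Rank as the landmark (Lemma~\ref{lem:stop}). The paper has three steps.
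\emph{(i)}~Running \alg{TRAP} once per distance scale gives all the summaries (cf.~Section~\ref{sec:trap}). This replaces \alg{BIS}, \alg{FLAT} and the balancing of nearby against faraway destinations.
\emph{(ii)}~One landmark set and one \alg{TDD} search then attain all the bounds of the main theorem (cf.~Section~\ref{sec:flat}). A reader who only wants an oracle with these bounds may stop there.
\emph{(iii)}~The theorem for \alg{HORN} itself, with its own hierarchy and query algorithm, follows from the same lemmas (cf.~Sections~\ref{sec:horn} and~\ref{sec:analysis}). A failed stopping test certifies that the guessed level is high enough, so we never have to show that a landmark lacks a summary.

We use neither the assumption of~\cite{KWZ} on the growth of free-flow balls, nor their extra condition $\lambda\in o(\sqrt{\log n/\log\log n})$. Table~\ref{tab} compares the results. Appendix~\ref{app:param} explains three parameter formulas of the original statement that need correcting.

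\begin{table}[t]
\centering
\begin{tabular}{|r||c|c|c|}
\hline
 & preprocessing & expected query time & stretch $1+\sigma$ holds\\ \hline\hline
\alg{HORN} in \cite{KWZ} & $n^{2-\beta+o(1)}$ & $N_{i^*}^{\delta+o(1)}$ & with prob.\ $1-O(1/n)$\\ \hline
\alg{HORN}, Theorem~\ref{thm:horn} & $n^{2-\beta+o(1)}$ & $N_{i^*}^{\delta+o(1)}$ & always\\ \hline
one level, Theorem~\ref{thm:flat} & $n^{2-\beta+o(1)}$ & $N_{1}^{\delta/(r+1)+o(1)}$ & always\\ \hline
\end{tabular}
\caption{\label{tab}Guarantees for the parameters of Theorem~\ref{thm:horn}. Here $N_{i^*}\ge N_1$ is the targeted Dijkstra-Rank of the query and $r$ is the recursion budget.}
\end{table}

Several ingredients are borrowed, although we prove all that we use. Lemma~\ref{lem:detour} and the stretch bound for \alg{RQA} are due to~\cite{KZ}. Lemma~\ref{lem:cover} and the event $\mathcal B$ of Section~\ref{sec:analysis} follow~\cite{KWZ}. So does the stopping criterion with its stretch guarantee; its failure is exploited there too, in one boundary case. Implementations of \alg{TRAP} already halve the sampling step repeatedly~\cite{CFLAT}; we tie the radius of each search to the step and bound the total cost. Searching locally for near pairs and routing far pairs via landmarks is familiar from static graphs of bounded doubling dimension~\cite{KKS}.

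\section{Preliminaries}\label{sec:prelim}

\head{Notation and Terminology.}
The network is a strongly connected digraph $G=(V,A)$ with $n$ vertices and $m\in O(n)$ arcs, where $n$ is sufficiently large. Arc-travel-times are positive, continuous, pwl, FIFO functions of period $T$. We write $D[u,v](t)$ for the minimum travel-time from $u$ to $v$ when departing at time $t$. It obeys the triangle inequality
\[
D[u,w](t)\le D[u,v](t)+D[v,w]\bigl(t+D[u,v](t)\bigr).
\]
Running \alg{TDD} from $(u,t)$, or \emph{growing a ball}, settles the vertices in order of travel-time, with ties broken by a fixed rule. Settling a vertex includes relaxing its outgoing arcs. The position of $v$ in this order is its \emph{Dijkstra-Rank} $\Gamma[u,v](t)$, or simply its rank. We use the cost model of~\cite{KZ}, on which the query bounds of~\cite{KWZ} also rest: out-degrees are bounded and an arc is evaluated in time $n^{o(1)}$. A ball of $b$ vertices thus costs $b\,n^{o(1)}$ and leaves $O(b)$ vertices in the queue.

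The static \emph{free-flow} metric $\uD$ gives each arc its least travel-time, so $\uD[u,v]\le D[u,v](t)$. As in~\cite{KWZ}, $T=n^a$ and the free-flow diameter is $T^\nu$, with $a\in(0,1)$ and $\nu\in(0,1]$. For a fixed constant $\eps>0$, a \emph{summary} is a continuous, periodic, pwl function $\oDe[u,v]$ with $D[u,v]\le\oDe[u,v]\le(1+\eps)D[u,v]$. Finally, $[k]=\{1,\dots,k\}$.

\head{Assumptions on the metric.}
We need three of the four assumptions of~\cite{KWZ}.

\begin{assumption}[Bounded slopes]\label{as:slope}
The slopes of all functions $D[u,v]$ lie in $[-\Lmin,\Lmax]$, for constants $\Lmin\in[0,1)$ and $\Lmax\ge0$.
\end{assumption}

\begin{assumption}[Bounded opposite trips]\label{as:opp}
For a constant $\zeta\ge1$ and all $u,v,t$, we have $D[u,v](t)\le\zeta D[v,u](t)$.
\end{assumption}

\begin{assumption}[Travel-time versus rank]\label{as:rank}
There are $\lambda,f,g\ge1$, with $\lambda\in o(\log n/\log\log n)$ and $f,g\in\mathrm{polylog}(n)$, such that for all $u\ne v$ and all $t$,
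\[
\Gamma[u,v](t)\le f\cdot D[u,v](t)^\lambda
\qquad\text{and}\qquad
D[u,v](t)\le g\cdot\Gamma[u,v](t)^{1/\lambda}.
\]
The same holds for free-flow travel-times and ranks.
\end{assumption}

For a constant $c\ge1$ put $H_c=f\cdot(cg)^\lambda$, which is $n^{o(1)}$. Let $x,y$ be any two minimum travel-times, time-dependent or free-flow, with ranks $\Gamma_x,\Gamma_y$. Chaining the two inequalities gives
\begin{equation}\label{eq:transfer}
x\le c\,y\quad\Longrightarrow\quad\Gamma_x\le H_c\,\Gamma_y .
\end{equation}
(If $x=0$, then $\Gamma_x=1$ and there is nothing to prove.) Our analysis of queries uses Assumption~\ref{as:rank} only through~\eqref{eq:transfer}.

\section{The multi-scale \alg{TRAP} approximation method}\label{sec:trap}

A trip of length about $R$ tolerates an error of about $\eps R$, so it need only be sampled at departure-times about $\eps R$ apart. Short trips need many samples, but these come from small balls.

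In this section we may assume $\eps\le1$. Let $\Lambda=\max\{1,\Lmax\}$ and $R_0=gn^{1/\lambda}$. By Assumption~\ref{as:rank}, travel-times between distinct vertices lie in $[f^{-1/\lambda},R_0]$. The \emph{scales} are the $O(\log n)$ numbers $R_0,R_0/2,R_0/4,\dots$ in this interval. Fix a vertex $\ell$. For each scale $R$, take $\lceil4\Lambda T/(\eps R)\rceil$ equally spaced times $s$ in the period. From each $(\ell,s)$ grow the ball of radius $2R$, and record the \emph{sample} $(s,D[\ell,v](s))$ at every vertex $v$ in it. With the samples repeated periodically, set $\oDe[\ell,\ell]=0$ and, for $v\neq\ell$,
\[
\oDe[\ell,v](t)=\min\bigl\{D[\ell,v](s)+\Lambda|t-s| \;:\; s\text{ is a sampled time of }v\bigr\}.
\]
Since $D[\ell,v]$ is $\Lambda$-Lipschitz, the minimum is attained at one of the two samples adjacent to $t$, and binary search finds it.

\begin{lemma}\label{lem:trap}
The functions $\oDe[\ell,v]$, $v\in V$, are summaries. Together they take time and space $n^{1+a(1-\nu)+o(1)}$.
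\end{lemma}

\begin{proof}
The Lipschitz property gives $\oDe[\ell,v]\ge D[\ell,v]$. Let $x=D[\ell,v](t)>0$ and take the scale with $R/2<x\le R$. Some time $s$ of this scale has $\Lambda|t-s|\le\eps R/4$. Then $D[\ell,v](s)\le x+\eps R/4\le2R$, so $v$ is sampled at $s$, and $\oDe[\ell,v](t)\le x+\eps R/2\le(1+\eps)x$.

Scale $R$ uses $O(1+T/R)$ balls of at most $f\cdot(2R)^\lambda$ vertices, so it costs $(1+T/R)R^\lambda n^{o(1)}$. As $\lambda\ge1$, this is largest at $R_0$. There $R_0^\lambda=n^{1+o(1)}$, and $T/R_0\le T^{1-\nu}$ because $R_0$ bounds the free-flow diameter. Summing over the scales and sorting the samples adds only logarithmic factors.
\end{proof}

A Chernoff bound on the number of landmarks now gives the preprocessing cost.

\begin{corollary}\label{cor:pre}
Let $\omega\in(0,1)$, and let each vertex be a landmark independently with probability at most $n^{-\omega+o(1)}$. The summaries from all landmarks to all vertices take time and space $n^{2-\omega+a(1-\nu)+o(1)}$, both in expectation and with probability $1-O(1/n)$.
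\end{corollary}

\section{An oracle with fully-informed landmarks}\label{sec:flat}

We first bound the price of a detour via a landmark, in terms of the constant of~\cite{KZ,KWZ},
\[
\psi=1+(1+\eps)\bigl(\Lmax+\zeta(1+\Lmax)^2\bigr).
\]

\begin{lemma}\label{lem:detour}
Let $x=D[w,d](t)$ and $R=D[w,\ell](t)$. The \emph{estimate via $\ell$}, namely $U=R+\oDe[\ell,d](t+R)$, satisfies $x\le U\le(1+\eps)x+\psi R$.
\end{lemma}

\begin{proof}
The lower bound is the triangle inequality. For the upper bound, travel from $\ell$ back to $w$ and then on to $d$. By Assumptions~\ref{as:opp} and~\ref{as:slope}, the return takes
$R'=D[\ell,w](t+R)\le\zeta D[w,\ell](t+R)\le\zeta(1+\Lmax)R$. Hence
\[
D[\ell,d](t+R)\le R'+x+\Lmax(R+R')\le x+\bigl(\Lmax+\zeta(1+\Lmax)^2\bigr)R .
\]
Multiply by $1+\eps$ and add $R$.
\end{proof}

Fix a target stretch $1+\sigma$ with $\sigma>\eps$, and let $\kappa=\psi(1+\sigma)/(\sigma-\eps)$. Suppose that the ball from $(o,t_o)$ settles, at travel-time $R$, a landmark $\ell$ with a summary for $d$, and let $U$ be the estimate via $\ell$. The \emph{early stopping criterion} is
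\[
U\ge\kappa R. \tag{ESC}
\]
The next lemma says that both outcomes of this test are useful.

\begin{lemma}\label{lem:stop}
If (ESC) holds at $\ell$, then $U\le(1+\sigma)D[o,d](t_o)$. If it fails, then $\Gamma[o,d](t_o)\le H_\kappa\,\Gamma[o,\ell](t_o)$.
\end{lemma}

\begin{proof}
Let $x=D[o,d](t_o)$. If $R\le U/\kappa$, Lemma~\ref{lem:detour} gives $U\le(1+\eps)x+\frac{\sigma-\eps}{1+\sigma}U$, that is, $U\le(1+\sigma)x$. Otherwise $x\le U<\kappa R$, and~\eqref{eq:transfer} applies.
\end{proof}

This suggests the following oracle. Make each vertex a landmark independently with probability $n^{-\omega}$, and store summaries from the landmarks to all vertices. To answer a query, grow a ball from $(o,t_o)$ until it settles $d$ or a landmark satisfying (ESC). Return the exact travel-time or the estimate, respectively.

\begin{theorem}\label{thm:flat}
For constants $\omega\in(0,1)$ and $\sigma>\eps$, this oracle always has stretch at most $1+\sigma$, and its expected query time is $n^{\omega+o(1)}$. Its preprocessing takes time and space $n^{2-\omega+a(1-\nu)+o(1)}$ with probability $1-O(1/n)$.
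\end{theorem}

\begin{proof}
Lemma~\ref{lem:stop} gives the stretch and Corollary~\ref{cor:pre} the preprocessing. Let $X$ be the rank of the first landmark from $(o,t_o)$, or $n$ if there is none. Then $\mathbb E[X]\le n^\omega$. If the ball grows beyond rank $X$, then (ESC) has failed there, so $d$ has rank at most $H_\kappa X$. In either case at most $H_\kappa X$ vertices are settled.
\end{proof}

For the value of $\omega$ in~\eqref{eq:omega} below, these bounds are at least as strong as all those claimed for \alg{HORN} (cf.~Table~\ref{tab}).

\section{The \alg{HORN} oracle}\label{sec:horn}

We now turn to the oracle of~\cite{KWZ}. It has $k+1$ levels, $k\in O(\log\log n)$, and constant parameters $\gamma>1$, $\delta\in(a,1)$ and $\beta>0$. Its recursion budget $r$, which must be nonnegative, and its stretch $1+\sigma$ are given by
\[
\theta=\frac{1+a}{2/\nu+a},\qquad
r=\left\lfloor\frac{\delta(1-1/\gamma)}{\beta+a(1-\theta)}\right\rfloor-1,\qquad
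q=1+\frac\eps\psi,\qquad
\sigma=\frac{\eps\,q^{r+1}}{q^{r+1}-1}.
\]
Note that $\theta\le\nu$. Also $r<1/\beta$, so $r$ and $\kappa$ are bounded by constants. By the choice of $r$,
\begin{equation}\label{eq:omega}
\omega:=\frac{\delta(1-1/\gamma)}{r+1}\;\ge\;\beta+a(1-\theta)\;\ge\;\beta+a(1-\nu).
\end{equation}

\head{Preprocessing of \alg{HORN}.}
The \emph{targeted ranks} are $N_i=n^{1-\gamma^{-i}}$ for $0\le i\le k$, and $N_{k+1}=n$. Let $s_i=N_i^{\delta/(r+1)}$. For $i\in[k+1]$, each vertex joins the landmark set $L_i$ independently with probability $1/s_i\le n^{-\omega}$. A landmark of $L_{k+1}$ keeps summaries for all vertices. For $i\in[k]$, a landmark of $L_i$ keeps them for the vertices of free-flow rank at most $N_in^{\xi_i}$ from it. The slack $\xi_i$ is any number with
\begin{equation}\label{eq:xi}
n^{\xi_i}\ge H_{1+\zeta},
\end{equation}
for example any positive constant. A landmark is \emph{informed} if it keeps a summary for the destination $d$.

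We build the summaries by Lemma~\ref{lem:trap}, and use one free-flow search per landmark to select those to keep. This is our only change to the construction. The analysis of queries holds for arbitrary summaries, and Appendix~\ref{app:orig} accounts for the original subroutines.

\head{Description of \alg{HQA}.}
An \emph{initial ball} is grown from $(o,t_o)$. It stops at the first settled vertex that passes one of the following tests, tried in this order.
\begin{enumerate}
\item The vertex is $d$. The exact travel-time is returned.
\item It is an informed landmark satisfying (ESC). The estimate via it is returned.
\item \emph{Appropriate level of hierarchy} (ALH). It is an informed landmark of some $L_j$, and its rank lies in $[s_j/\ln n,\;s_j\ln n]$ if $j\le k$, or exceeds $s_k\ln n$ if $j=k+1$. The query continues with $\alg{RQA}_j$.
\end{enumerate}
The algorithm $\alg{RQA}_j$ builds a tree of balls of depth at most $r$, whose root is the initial ball. Every other ball grows until it settles $d$ or a landmark of $M_j=L_j\cup\dots\cup L_{k+1}$. A ball of depth less than $r$ that ends at a landmark has one child for each vertex $w$ left in its queue. The child has centre $(w,t)$, where $t$ is the tentative arrival-time at $w$. A ball with centre $(w,t)$ \emph{offers} the value $t-t_o+D[w,d](t)$ if it settles $d$, and $t-t_o$ plus the estimate via its last landmark if that landmark is informed. The least offer is returned.

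The following is the main theorem of~\cite{KWZ}, with the stretch guarantee made unconditional.

\begin{theorem}\label{thm:horn}
Under Assumptions~\ref{as:slope}--\ref{as:rank}, the preprocessing of \alg{HORN} takes time and space $n^{2-\beta+o(1)}$, in expectation and with probability $1-O(1/n)$. For every query $(o,d,t_o)$ with $N_{i^*-1}<\Gamma[o,d](t_o)\le N_{i^*}$, $i^*\in[k+1]$, the expected time of \alg{HQA} is $N_{i^*}^{\delta+o(1)}$. For every choice of landmarks, its stretch is at most
\[
1+\sigma=1+\eps\,\frac{(1+\eps/\psi)^{r+1}}{(1+\eps/\psi)^{r+1}-1}.
\]
\end{theorem}

\section{Analysis of the \alg{HORN} oracle}\label{sec:analysis}

Fix a query, and write $x_0=D[o,d](t_o)$ and $\Gamma=\Gamma[o,d](t_o)$. We need one sufficient condition for a landmark to be informed.

\begin{lemma}\label{lem:cover}
Let $\Gamma\le N_j$ and $\ell\in M_j$. If $D[w,\ell](t)\le D[w,d](t)\le x_0$ for some $(w,t)$, then $\ell$ is informed.
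\end{lemma}

\begin{proof}
By Assumption~\ref{as:opp}, $\uD[\ell,d]\le\uD[\ell,w]+\uD[w,d]\le(1+\zeta)x_0$. By~\eqref{eq:transfer}, the free-flow rank of $d$ from $\ell$ is at most $H_{1+\zeta}N_j$. By~\eqref{eq:xi}, every level from $j$ upwards covers this rank.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:horn}]
\emph{Preprocessing.} A vertex is a landmark with probability at most $(k+1)n^{-\omega}$. Apply Corollary~\ref{cor:pre} and~\eqref{eq:omega}.

\smallskip\noindent
\emph{Stretch.} No answer is below $x_0$, since each is at least the travel-time of some walk from $o$ to $d$. By Lemma~\ref{lem:stop}, it remains to consider a stop by (ALH), say at level $j$. Then (ESC) has just failed at an informed landmark. If $j\le k$, Lemma~\ref{lem:stop} gives
\[
\Gamma\le H_\kappa\,s_j\ln n\le N_j^{\delta}\,n^{o(1)}\le N_j ,
\]
because $N_j\ge n^{1-1/\gamma}$ and $\delta<1$. If $j=k+1$, then $\Gamma\le N_j$ trivially.

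We follow one branch of the tree, starting at $(w_0,t_0)=(o,t_o)$. Write $x_h=D[w_h,d](t_h)$. Suppose that the ball with centre $(w_h,t_h)$ ends at a landmark, at travel-time $R_h$, without settling $d$. Let $w_{h+1}$ be the first unsettled vertex on the path to $d$ in the complete \alg{TDD} tree from $(w_h,t_h)$. It is in the queue, and its tentative arrival-time $t_{h+1}$ is exact. As it is unsettled and lies on an optimal path,
\[
R_h\le t_{h+1}-t_h=x_h-x_{h+1}.
\]
In particular $t_h-t_o=x_0-x_h$ along the branch, so the answer is exact if one of its balls settles $d$. Otherwise the balls $h=0,\dots,r$ all end at landmarks of $M_j$, which are informed by Lemma~\ref{lem:cover}. Let the answer be $x_0+E$. Applying Lemma~\ref{lem:detour} to the offer of ball $h$ gives
\[
E\le\eps x_h+\psi R_h\le\psi\,(q\,x_h-x_{h+1}).
\]
Multiply by $q^{r-h}$ and sum over $h$. The right side telescopes, so $E\,\frac{q^{r+1}-1}{q-1}\le\psi q^{r+1}x_0$. This is $E\le\sigma x_0$.

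\smallskip\noindent
\emph{Query time.} The centre of a child is determined by the centre of its parent and the arc that gave the tentative arrival-time. All centres therefore come from a list of at most $(m+1)^r$ pairs which does not depend on the landmarks. Let $\mathcal A$ be the event that, in the \alg{TDD} order from each listed centre and for each $j$, any $\lceil s_j\ln^2n\rceil$ consecutive vertices include one of $L_j$. By the union bound, $\mathcal A$ fails with probability at most $n^{O(1)}e^{-\ln^2n}$. A query always takes time $n^{O(1)}$, so this failure adds $o(1)$ to the expectation.

On $\mathcal A$, the initial ball has at most $s_k\ln n+\lceil s_{k+1}\ln^2n\rceil$ vertices. Moreover, if $\alg{RQA}_j$ is run, each of its balls, including the root, has $O(s_j\ln^2n)$ vertices and children. So it takes time $s_j^{r+1}n^{o(1)}=N_j^\delta n^{o(1)}$. Hence on $\mathcal A$ the query takes time $n^{\delta+o(1)}$, which settles the case $i^*=k+1$.

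Now let $i=i^*\le k$. Let $\mathcal B$ be the event that some vertex of $L_i$ has rank in $[s_i/\ln n,\;s_i\ln n]$ from $(o,t_o)$. There are at least $s_i(\ln n-1)$ such ranks, so $\mathcal B$ fails with probability at most $e/n$. If the initial ball reaches such a vertex before $d$, the vertex is informed by Lemma~\ref{lem:cover}, and the ball stops. So on $\mathcal B$ the initial ball has at most $s_i\ln n$ vertices. If it stops by (ALH) at level $j$, this forces $j\le k$ and $s_j\le s_i\ln^2n$. Thus on $\mathcal A\cap\mathcal B$ the query takes time $s_i^{r+1}n^{o(1)}=N_i^\delta n^{o(1)}$. Since $N_i\ge n^{1-1/\gamma}$, the expected time is at most
\[
N_i^\delta\,n^{o(1)}+\frac en\,n^{\delta+o(1)}+o(1)=N_i^{\delta+o(1)}.\qedhere
\]
\end{proof}

\appendix

\section{The parameters of the original statement}\label{app:param}

We read three formulas in the theorem of~\cite{KWZ} (arXiv text) as the proof given there requires.

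\begin{itemize}
\item \emph{The budget $r$.} The printed formula contains the factor $1-\gamma$, which would make $r$ negative. The proof derives a constraint with the factor $1-\gamma^{-i}$ for each $i\in[k]$, and $i=1$ is the binding one. This gives
\[
r+1=\left\lfloor\frac\delta a\cdot\frac{(2/\nu+a)(1-1/\gamma)}{\beta\,(2/(a\nu)+1)+2/\nu-1}\right\rfloor,
\]
which is the value in Section~\ref{sec:horn}.

\item \emph{The threshold of (ESC).} It is written there as $U/R\ge(1+\eps)\varphi(r+1)+\psi$, and the proof chooses $\varphi$ so that $\eps+\psi/(\varphi(r+1))=\sigma$. The solution is $\varphi=\psi(q^{r+1}-1)/(\eps(r+1))$, for which the threshold is exactly our $\kappa$. The printed value has the fraction inverted and lacks the parentheses; it violates the criterion's own requirement $\varphi\ge1$.

\item \emph{The slack $\xi_i$.} The proof needs $n^{\xi_i}\ge fg^\lambda\bigl(1+\zeta/(1-\Lmin)\bigr)^\lambda$. The printed lower bound is this condition with $\log\log n$ written for $\log f$ and $\log g$. Condition~\eqref{eq:xi} asks no more, and we need no upper bound on $\xi_i$.
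\end{itemize}

\section{The original preprocessing subroutines}\label{app:orig}

Nothing above depends on this appendix. In~\cite{KWZ}, a landmark that covers $C\le n$ vertices uses \alg{BIS} for the nearest $F=C^{\theta/\nu}$ of them, and \alg{TRAP} at a single scale for the others. The fourth assumption made there says that a free-flow ball grows by only a polylogarithmic factor when its radius is raised to the largest fully congested travel-time from its centre to its vertices. It confines the two computations to subgraphs with $Fn^{o(1)}$ and $Cn^{o(1)}$ vertices.

\alg{BIS} makes $(K^*+1)\,\mathrm{polylog}(n)$ calls to \alg{TDD}~\cite{KZ}. Granting, as~\cite{KWZ} does, that $K^*\le Fn^{o(1)}$ in the smaller subgraph, it costs $F^2n^{o(1)}\le n^{2\theta/\nu+o(1)}$. (Lemma~\ref{lem:trap} needs no such bound on breakpoints.) The remaining destinations are at free-flow distance at least $(F/f)^{1/\lambda}$, so a sampling step proportional to this distance suffices, as in Lemma~\ref{lem:trap}. Hence \alg{TRAP} costs $(1+TF^{-1/\lambda})\,C\,n^{o(1)}$. This is largest for $C=n$, where it is at most $T^{1-\theta}n^{1+o(1)}$ because $gn^{1/\lambda}\ge T^\nu$. Since $2\theta/\nu=1+a(1-\theta)$, each of the $n^{1-\omega+o(1)}$ landmarks costs $n^{1+a(1-\theta)+o(1)}$. By~\eqref{eq:omega}, the total is again $n^{2-\beta+o(1)}$.

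\end{document}
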